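\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\tN}{\tilde{\mathcal N}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\W}{\mathcal W}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wallpic}[1]{%
\begin{tikzpicture}[baseline=-4pt,scale=.55,line width=.8pt,font=\scriptsize]
\fill[gray!20] (0,-1.4) rectangle (3,1);
\draw[line width=1.5pt,->] (3,1)--(3,-1.4);
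\draw[dashed] (0,0)--(3,0);
\begin{scope}[rounded corners=2pt] #1 \end{scope}
\end{tikzpicture}}

\begin{document}

\title{The classical limit of stated $SL_n$-skein modules by tensor contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\N)$ be a marked 3-manifold. Wang computed the stated $SL_n$-skein module $S_n(M,\N,1)$ and showed that it maps onto the coordinate ring of a representation variety, with kernel the nilradical. We give a short proof. A stated web is evaluated by contracting tensors along a universal flat bundle on the frame bundle of $M$, and this evaluation is an isomorphism for any nonempty marking by intervals and circles. The unmarked case follows by averaging over $SU(n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n$ is a positive integer and algebras are over $\C$. We write $\sqrt0$ for the nilradical of a commutative algebra and $\sharp X$ for the number of components of a space $X$.

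A {\bf marked 3-manifold} $(M,\N)$ consists of a smooth oriented 3-manifold $M$ and a possibly empty union $\N\subset\partial M$ of oriented open intervals with disjoint closures. When oriented circles are also permitted in $\N$, one speaks of a {\bf generalized marked 3-manifold} \cite{CL2}. To such a pair and a parameter $v\in\C^*$, the skein relations of L\^e and Sikora \cite{LS} attach a vector space $S_n(M,\N,v)$. Its classical limit is the case $v=1$.

For $\N=\emptyset$, this limit was related to character varieties by Bullock \cite{Bu} and Przytycki--Sikora \cite{PS} when $n=2$, and by Sikora \cite{S1,S2} for all $n$. The role of spin structures goes back to Barrett \cite{Ba}. For $n=2$ with markings, Costantino and L\^e treated thickened surfaces \cite{CL1}, and Korinman and Murakami treated 3-manifolds with one marking \cite{KM}. The general case is settled by the next three theorems, which are the main results of Wang \cite{W}. The algebras in them are defined in Subsection \ref{ss.rep} and Section \ref{s.gen}.

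\begin{theorem}\label{t.ker}
For every marked 3-manifold, disjoint union makes $S_n(M,\N,1)$ a commutative algebra, and there is a surjective algebra homomorphism
$$\Phi:S_n(M,\N,1)\to R_n(M,\N)$$
onto the coordinate ring $R_n(M,\N)$, with $\Ker\Phi=\sqrt0$.
\end{theorem}

\begin{theorem}\label{t.str}
Let $(M,\N)$ be a connected marked 3-manifold.

(a) If $\N\neq\emptyset$, then $S_n(M,\N,1)\simeq\Gamma_n(M)\otimes O(SL_n)^{\otimes(\sharp\N-1)}$ as algebras. In particular one marking gives $\Gamma_n(M)$, and each further marking tensors the algebra with $O(SL_n)$.

(b) If $\N=\emptyset$, then $S_n(M,\N,1)\simeq G_n(M)$ as algebras.
\end{theorem}

\begin{theorem}\label{t.gen}
For a connected generalized marked 3-manifold with $\N\neq\emptyset$, there is an algebra isomorphism $S_n(M,\N,1)\simeq\Gamma_n(M,\N)\otimes O(SL_n)^{\otimes(\sharp\N-1)}$.
\end{theorem}

The proof in \cite{W} defines $\Phi$ by eliminating the vertices of a web, and so has to show that the result is independent of the elimination. It then constructs two more maps out of the skein module, one for a single marking and one for an added marking, each of which must respect the skein relations. Circles need a further cutting argument. The unmarked case is quoted from \cite{S2,LS}.

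Here we construct a single map $\ev$, from the skein module to a twisted representation algebra, and show that it is an isomorphism (Theorem \ref{t.main}). It is defined on all webs by one formula, so no vertices have to be eliminated. Each skein relation becomes a one-line identity between constant tensors. Since the target is not reduced modulo nilpotents, the same map gives both the structure theorems and $\Ker\Phi$. Neither the number nor the type of the markings enters the argument. The height exchange relation, obtained in \cite[Section 3.1]{W} from a sum over pairs of permutations, comes from one picture.

We also prove the unmarked case, and we quote no theorem about skein modules. The outside facts we use are general position, the existence of spin structures, the Nullstellensatz and, for $\N=\emptyset$ only, Schur--Weyl duality and averaging over $SU(n)$.

Several ingredients are borrowed. Evaluating webs by contraction with determinant tensors is classical; see \cite{S1,DKS}. Twisted flat bundles were used for stated skeins in \cite{CL1}. Our frame conventions are those of \cite{W}, so that we obtain the same map $\Phi$, and the matrices of arcs in Subsection \ref{ss.inv} are those of \cite[Section 5]{W}. The view of unmarked skeins as the invariant part of marked ones appears in \cite{GJS,KM}. Lemma \ref{l.ball} is a known form of classical invariant theory (compare \cite{S1,CKM}), which we prove for completeness.

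\section{Preliminaries}

\subsection{Stated $SL_n$-skein modules at $v=1$}
We abbreviate $S_n(M,\N,1)$ to $S(M,\N)$, and set
$$\bar i=n+1-i,\qquad c_i=(-1)^{n-i},\qquad d=(-1)^{n-1},\qquad \kappa=(-1)^{n(n-1)/2}.$$
Thus $c_ic_{\bar i}=d$, and $\kappa=c_1\cdots c_n$ is the sign of the permutation $i\mapsto\bar i$ in the symmetric group $\Sym_n$.

A {\bf web} is a properly embedded framed graph in $M$ with oriented edges, possibly with closed loops as components. Its interior vertices are $n$-valent sinks and sources. Webs are ribbon graphs: the legs at a vertex are cyclically ordered counterclockwise, as seen from the framing. The endpoints lie on $\N$, and there the framing is the direction of $\N$. A {\bf stated web} carries a state in $\{1,\dots,n\}$ at each endpoint.

Diagrams are drawn in a cube with right-handed coordinates $(x,y,z)$ and framing $\partial_z$. We call $\partial_x$ {\bf east} and $\partial_y$ {\bf north}. In the boundary relations the east face, called the {\bf wall}, lies in $\partial M$ and contains a piece of $\N$ directed along $\partial_z$. The endpoints are drawn spread out along the wall, with height increasing southwards. An endpoint is {\bf arriving} if its strand runs into the wall, and {\bf departing} otherwise.

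The space $S(M,\N)$ is spanned by the isotopy classes of stated webs, modulo the relations of \cite{LS}. At $v=1$ these read as follows.
\begin{itemize}
\item[(R1)] A positive crossing equals a negative crossing.
\item[(R2)] A kink can be removed at the cost of a factor $d$.
\item[(R3)] A trivial circle equals the scalar $dn$.
\item[(R4)] A sink with legs on its west side, followed by a source with legs on its east side, equals $\kappa\sum_{\sigma\in\Sym_n}\sgn(\sigma)\sigma_+$. Here $\sigma_+$ is the positive permutation braid of $\sigma$.
\item[(R5)] A sink or source in front of the wall, with legs on its west side, equals $\sum_{\sigma\in\Sym_n}\sgn(\sigma)L_\sigma$. In $L_\sigma$ the legs run straight to the wall and have the states $\sigma(n),\dots,\sigma(1)$ from north to south.
\item[(R6)] A small cap with both ends on the wall, with state $i$ in the north and $j$ in the south, equals the scalar $\delta_{i,\bar j}\,c_i$.
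\item[(R7)] A U-turn in front of the wall equals $\sum_i c_{\bar i}\,U_i$. In $U_i$ both branches run to the wall, with state $i$ in the north and $\bar i$ in the south.
\item[(R8)] Two equally oriented strands that cross just before reaching adjacent endpoints can be uncrossed, each strand keeping its state.
\end{itemize}
Relations (R5)--(R8) hold for both choices of orientation.

\subsection{Representation algebras and coordinate rings}\label{ss.rep}
Let $M$ be connected. The {\bf universal representation algebra} $\Gamma_n(M)$ is the commutative algebra with
$$\Hom_{\rm alg}(\Gamma_n(M),B)=\Hom(\pi_1(M),SL_n(B))$$
naturally in the commutative algebra $B$. Likewise $O(SL_n)$ represents $B\mapsto SL_n(B)$. As in \cite{S1}, $G_n(M)\subset\Gamma_n(M)$ is the subalgebra invariant under conjugation by $SL_n(\C)$. We will see that it is generated by traces.

If $\N$ is a nonempty union of intervals, the representations of the fundamental groupoid form the set
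$$\chi_n(M,\N)=\Hom(\pi_1(M,\N),SL_n(\C))\simeq\Hom(\pi_1(M),SL_n(\C))\times SL_n(\C)^{\sharp\N-1}.$$
Its coordinate ring $R_n(M,\N)$ is the algebra of functions generated by the matrix entries. The coordinate ring $R_n(M,\emptyset)$ of the character variety is the algebra of functions on $\Hom(\pi_1(M),SL_n(\C))$ generated by the traces. For disconnected $M$, both $R_n(M,\N)$ and $S(M,\N)$ are tensor products over the components.

\subsection{Conventions}
An {\bf arc} is a web that consists of one edge with both ends on $\N$. We write $\alpha_{i,j}$ for the arc $\alpha$ with initial state $j$ and terminal state $i$. The path $\gamma*\delta$ runs through $\delta$ first. The standard basis of $V=\C^n$ is $e_1,\dots,e_n$, and
$$w_1\wedge\dots\wedge w_n=\sum_{\sigma\in\Sym_n}\sgn(\sigma)\,w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(n)}.$$
In Sections \ref{s.alg} and \ref{s.proof}, components of $\N$ may be intervals or circles.

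\section{The algebra structure and the twisted representation algebra}\label{s.alg}

\subsection{Height exchange}

\begin{lemma}\label{l.ex}
Relation (R8) also holds for oppositely oriented strands.
\end{lemma}

\begin{proof}
By (R1) we may draw crossings without over- or underpasses. Push a finger of the solid strand across the dashed one and apply (R7):
$$
\wallpic{\draw (0,.6)--(3,.6) node[right]{$j$};}
=
\wallpic{\draw (0,.6)--(.6,.6)--(.6,-1.05)--(2.6,-1.05)--(2.6,-.5)--(1.6,-.5)--(1.6,.6)--(3,.6) node[right]{$j$};}
=\sum_i c_{\bar i}\;
\wallpic{\draw (0,.6)--(.6,.6)--(.6,-1.05)--(3,-1.05) node[right]{$\bar i$};
\draw (3,-.5) node[right]{$i$}--(1.6,-.5)--(1.6,.6)--(3,.6) node[right]{$j$};}
=
\wallpic{\draw (0,.6)--(.6,.6)--(.6,-1.05)--(3,-1.05) node[right]{$j$};}.
$$
It remains to justify the last equality. The end with state $i$ is oriented like the dashed strand, so (R8) moves it to the north of that strand. This frees a cap, which equals $\delta_{j,\bar i}\,c_j$ by (R6). Only the term $\bar i=j$ survives, and its coefficient is $c_j^2=1$.
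\end{proof}

\subsection{The product}
A {\bf move} on a stated web is an isotopy, a crossing change, or the passage of one endpoint through another along $\N$. By (R1), (R8) and Lemma \ref{l.ex}, moves do not change the class in $S(M,\N)$.

\begin{corollary}\label{c.alg}
Disjoint union makes $S(M,\N)$ a commutative algebra, with the empty web as unit.
\end{corollary}

\begin{proof}
By general position, any two ways of making two webs disjoint differ by moves. The product respects the relations, because either factor can be isotoped off the cube in which a relation is applied to the other.
\end{proof}

\subsection{The frame bundle}
Choose a Riemannian metric on $M$, and let $UM\to M$ be the principal $SO(3)$-bundle of positive orthonormal frames. A frame is determined by its first two vectors. We write $\vartheta$ for a noncontractible loop in any fiber.

Over a point of $\N$, take the frame whose first vector is the direction of $\N$ and whose third vector is the inward normal. In a diagram its second vector points north. These frames form a lift $\tN\subset UM$ of $\N$.

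Each edge or loop $\alpha$ of a web has a lift $\tilde\alpha$ to $UM$, obtained by orthonormalizing the pair (framing, velocity). At an endpoint we extend the lift to $\tN$ by turning the second vector to the north the short way. Adding a kink to $\alpha$ multiplies $\tilde\alpha$ by $\vartheta$.

\begin{definition}\label{d.tw}
The {\bf twisted representation algebra} $\tG=\tG_n(M,\N)$ is the commutative algebra generated by the entries of $n\times n$ matrices $Q_\gamma$, one for each path $\gamma$ in $UM$ with both ends on $\tN$. The relations are that $Q_\gamma$ is unchanged by homotopies through such paths, and
\begin{equation}\label{e.rel}
Q_{\gamma*\delta}=Q_\gamma Q_\delta,\qquad \det Q_\gamma=1,\qquad Q_\vartheta=dI.
\end{equation}
\end{definition}

The matrix of a constant path is invertible and idempotent, so it is $I$. Hence $Q_\gamma=I$ for every path $\gamma$ inside $\tN$.

\begin{theorem}\label{t.main}
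Let $(M,\N)$ be a connected generalized marked 3-manifold with $\N\ne\emptyset$. There is an algebra isomorphism $\ev:S(M,\N)\to\tG_n(M,\N)$ such that
$$\ev(\alpha_{i,j})=c_i\,(Q_{\tilde\alpha})_{i,\bar j}\quad\text{for every arc }\alpha.$$
It sends a framed oriented knot to the trace of the holonomy of its lift.
\end{theorem}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

\subsection{Evaluating a web}\label{ss.ev}
For each $x\in UM$ choose a path $\lambda_x$ from $\tN$ to $x$, constant if $x\in\tN$. For any path $\gamma$ from $x$ to $y$ put $Q_\gamma=Q_{\lambda_y^{-1}*\gamma*\lambda_x}$. These matrices are the parallel transport of a flat bundle $E$ over $UM$ with fibers $\tG^n$. Its holonomy along every $\vartheta$ is $d$. The basis $e_1,\dots,e_n$ is parallel along $\tN$, and the tensors
$$\omega=e_1\wedge\dots\wedge e_n,\qquad\omega^*=e_1^*\wedge\dots\wedge e_n^*$$
are parallel everywhere. We place tensors on a stated web $l$ as follows.

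At an endpoint with state $i$, place
$$\phi_i=c_i\,e_i^*\ \text{ if it is arriving},\qquad u_i=e_{\bar i}\ \text{ if it is departing}.$$

At a vertex, number the legs counterclockwise, starting anywhere. Their lifts there are frames with a common first vector, and their second vectors have angles $\theta_1<\dots<\theta_n<\theta_1+2\pi$. Identify the $n$ fibers of $E$ by transport along $[\theta_1,\theta_n]$. Then place $\omega$ at a source and $\omega^*$ at a sink.

The starting leg does not matter. Starting at the second leg replaces $\theta_1$ by $\theta_1+2\pi$, which contributes the holonomy $d$. It also permutes the slots by an $n$-cycle, which contributes the sign $d$. The two factors cancel.

Now contract these tensors using parallel transport along the lifted edges, and multiply by the trace of the holonomy of each lifted loop. Call the result $\ev(l)\in\tG$. It is an isotopy invariant, because $E$ is flat and all the tensors are parallel. It is multiplicative under disjoint union, and on an arc it equals $\phi_i(Q_{\tilde\alpha}u_j)=c_i(Q_{\tilde\alpha})_{i,\bar j}$.

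\subsection{Checking the relations}\label{ss.check}
Over the cube of a diagram, consider the frames with first vector $\partial_z$ whose second vector does not point south. They form a contractible set that contains the relevant part of $\tN$. Trivialize $E$ over this set, compatibly with $\omega$ and, when there is a wall, with the $e_i$. A diagram $D$ then contributes a constant tensor $\langle D\rangle$, computed by the following rule:
\begin{quote}
\emph{Contract in $V$, and multiply by $d$ each time the velocity of a strand passes through south.}
\end{quote}
If all legs of a vertex lie on its west side, its tensor is $\omega$ or $\omega^*$ read from north to south. If they all lie on its east side, the tensor is read from south to north. The part of the web outside the cube is the same in every term of a relation, so it is enough to compare the constant tensors.

\begin{itemize}
\item In (R1) and (R8) the two sides are the same contraction.
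\item A kink and a circle each head south once. They give $d\cdot\id$ and $d\Tr(\id)=dn$, as required by (R2) and (R3).
\item We have $\omega\circ\omega^*=\sum_\sigma\sgn(\sigma)\sigma$ on $V^{\otimes n}$. In (R4) the two vertices are read in opposite directions, which supplies the factor $\kappa$.
\item The right side of (R5), read from north to south, is $\phi_n\wedge\dots\wedge\phi_1=\kappa^2\omega^*=\omega^*$ for a sink, and $u_n\wedge\dots\wedge u_1=\omega$ for a source.
\item In (R6), the northward cap gives $\phi_i(u_j)=\delta_{i,\bar j}c_i$. The southward cap gives $d\,\phi_j(u_i)=\delta_{i,\bar j}\,d\,c_{\bar i}=\delta_{i,\bar j}c_i$.
\item In (R7), the northward U-turn gives $\id=\sum_ic_{\bar i}\,u_i\phi_{\bar i}$. The southward one gives $d\cdot\id=\sum_ic_{\bar i}\,u_{\bar i}\phi_i$.
\end{itemize}
Hence $\ev:S(M,\N)\to\tG$ is a well-defined algebra homomorphism.

\subsection{The inverse map}\label{ss.inv}
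Homotopies in this subsection keep the ends of paths on $\tN$.

\begin{lemma}\label{l.arc}
(a) Every path $\gamma$ in $UM$ with ends on $\tN$ is homotopic to the lift of an arc.

(b) If $\tilde\alpha$ and $\tilde\beta$ are homotopic, then $\alpha_{i,j}=\beta_{i,j}$ in $S(M,\N)$.
\end{lemma}

\begin{proof}
(a) Perturb the projection of $\gamma$ to an embedded curve and frame it. Up to homotopy, its lift differs from $\gamma$ by at most a factor $\vartheta$. A kink corrects this.

(b) Let $H$ be a homotopy from $\tilde\alpha$ to $\tilde\beta$. After a small perturbation, its projection to $M$ is a family of immersed curves that forms a sequence of moves. Carry the framing of $\alpha$ along this family. We reach an arc $\beta'$ with $\beta'_{i,j}=\alpha_{i,j}$, which is $\beta$ with some number $k$ of full twists added.

The lifts of these framed curves form a second homotopy $H'$ with the same projection as $H$. So $H'=H\cdot g$ for a map $g$ from the square to $SO(3)$, and $g=1$ on three sides. The fourth side is therefore a contractible loop. It represents $k$ in $\pi_1(SO(3))=\mathbb Z_2$, so $k$ is even. By (R2), $\beta'_{i,j}=d^k\beta_{i,j}=\beta_{i,j}$.
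\end{proof}

By the lemma, we may define a matrix $X_\gamma$ over $S(M,\N)$ by
$$(X_\gamma)_{i,j}=c_i\,\alpha_{i,\bar j},\qquad\text{where $\tilde\alpha$ is homotopic to }\gamma,$$
and it depends only on the homotopy class of $\gamma$.

\begin{lemma}\label{l.X}
The matrices $X_\gamma$ satisfy the relations \eqref{e.rel}.
\end{lemma}

\begin{proof}
The lift of a small northward cap is homotopic to a constant path $o$. By (R6), $(X_o)_{i,j}=c_i^2\delta_{i,j}$, so $X_o=I$. Adding a kink gives $X_\vartheta=dI$.

Let $\gamma*\delta$ be defined. Perturb as in Lemma \ref{l.arc}(a) to represent $\gamma$ and $\delta$ by disjoint arcs $\beta$ and $\alpha$, with $\alpha$ arriving just south of where $\beta$ departs. Joining them by a northward U-turn gives an arc that represents $\gamma*\delta$. By (R7),
$$(X_{\gamma*\delta})_{i,j}=c_i\sum_kc_k\,\beta_{i,\bar k}\,\alpha_{k,\bar j}=(X_\gamma X_\delta)_{i,j}.$$

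Finally let $\alpha$ represent $\gamma$. Near the initial point of $\alpha$, let $Y$ be the small web that consists of one sink whose legs depart from the wall, with states $1,\dots,n$ from north to south. Slide the sink along the ribbon of $\alpha$ until it faces the wall at the terminal point. Its legs become parallel copies of $\alpha$, and (R5) gives
$$Y=\sum_{\sigma\in\Sym_n}\sgn(\sigma)\,\alpha_{\sigma(1),1}\cdots\alpha_{\sigma(n),n}=\det(\alpha_{i,j})=\det X_\gamma.$$
The last equality holds because the factors $c_i$ and the reversal of the columns each contribute $\kappa$. But $Y$ depends only on the initial point of $\alpha$. Hence $\det X_\gamma=\det X_o=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.X}, $Q_\gamma\mapsto X_\gamma$ defines an algebra homomorphism $\Psi:\tG\to S(M,\N)$. The value of $\ev$ on arcs shows that $\ev\circ\Psi=\id$.

Since $M$ is connected and $\N\neq\emptyset$, every vertex of a web can be dragged to the wall and removed by (R5). Every loop can then be dragged there and opened by (R7). So stated arcs generate $S(M,\N)$, and $\Psi$ is surjective. Hence $\Psi$ and $\ev$ are mutually inverse.
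\end{proof}

\begin{rem}
The argument involves no division, so Theorem \ref{t.main} holds over every commutative ground ring.
\end{rem}

\section{The classical limit and $\Ker\Phi$}

In this section $\N$ consists of intervals, and $M$ is connected unless stated otherwise. Fix a spin structure, that is, a homomorphism $h:H_1(UM)\to\mathbb Z_2$ with $h(\vartheta)=1$. Every oriented 3-manifold has one.

\subsection{Removing the twist}

\begin{proposition}\label{p.untwist}
If $\N\neq\emptyset$, then $\tG_n(M,\N)\simeq\Gamma_n(M)\otimes O(SL_n)^{\otimes(\sharp\N-1)}$.
\end{proposition}

\begin{proof}
Choose points $x_0,x_1,\dots$, one on each component of $\tN$. Choose paths $p_t$ from $x_0$ to $x_t$, with $p_0$ constant. A homomorphism from $\tG$ to a commutative algebra $B$ is a family of matrices $Q_\gamma\in SL_n(B)$ as in Definition \ref{d.tw}. Such a family gives a representation $\rho:\pi_1(UM,x_0)\to SL_n(B)$ with $\rho(\vartheta)=dI$, together with matrices $g_t=Q_{p_t}$, where $g_0=I$.

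Conversely, any such $\rho$ and any $g_1,g_2,\dots\in SL_n(B)$ come from exactly one family. To find it, slide the ends of $\gamma$ along $\tN$ so that it runs from some $x_s$ to some $x_t$, and put
\begin{equation}\label{e.gauge}
Q_\gamma=g_t\,\rho(p_t^{-1}*\gamma*p_s)\,g_s^{-1}.
\end{equation}

The map $\pi_1(UM)\to\pi_1(M)$ is onto, with kernel generated by $\vartheta$. So $\rho\mapsto d^{h}\rho$ identifies the representations with $\rho(\vartheta)=dI$ with the representations of $\pi_1(M)$. All of this is natural in $B$, so the two algebras represent the same functor.
\end{proof}

Together with Theorem \ref{t.main}, this proves Theorem \ref{t.str}(a).

\subsection{The case $\N=\emptyset$}
Let $\W$ be the following monoidal category. Its objects are finite sequences of strand orientations. Its morphisms are linear combinations of webs in a cube, with unstated ends on the west and east faces, modulo isotopy and (R1)--(R4). By Subsection \ref{ss.check}, $D\mapsto\langle D\rangle$ is a monoidal functor from $\W$ to $SL_n(\C)$-modules. It sends an eastward strand to $V$ and a westward strand to $V^*$.

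We use Schur--Weyl duality in the following form \cite{We,P}. Put $A_k=\sum_{\sigma\in\Sym_k}\sgn(\sigma)\sigma$. The map
$$\C[\Sym_a]\to\operatorname{End}_{SL_n}(V^{\otimes a})$$
is surjective. Its kernel is zero if $a\le n$, and is the two-sided ideal generated by $A_{n+1}$ if $a>n$.

\begin{lemma}\label{l.ball}
The functor $D\mapsto\langle D\rangle$ is bijective on morphism spaces.
\end{lemma}

\begin{proof}
Bending ends from one face to the other is invertible, both in $\W$ and for modules. So it suffices to treat the space $\W(a,b)$ of morphisms from $a$ to $b$ eastward strands. If $n\nmid a-b$, then $\W(a,b)=0$ by counting legs at the vertices, and $\Hom_{SL_n}(V^{\otimes a},V^{\otimes b})=0$ by the action of the center.

Let $a=b$. A web then has as many sinks as sources, and (R4) removes them in pairs. Relations (R1)--(R3) remove the loops and straighten the strands. Thus $\C[\Sym_a]$ maps onto $\W(a,a)$, and by Schur--Weyl duality we only have to show that $A_{n+1}=0$ in $\W$.

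Let $\varepsilon\in\W(0,n)$ be the source and $\varepsilon^*\in\W(n,0)$ the sink, so that $\varepsilon\varepsilon^*=\kappa A_n$. The element
$$Z=(\varepsilon^*\otimes1)A_{n+1}(\varepsilon\otimes1)\in\W(1,1)$$
is a multiple of the identity, by the previous paragraph. Since $\Lambda^{n+1}V=0$, we have $\langle Z\rangle=0$, and so $Z=0$. Therefore
$$(n!)^2A_{n+1}=(A_n\otimes1)A_{n+1}(A_n\otimes1)=(\varepsilon\otimes1)Z(\varepsilon^*\otimes1)=0.$$

Finally, $\varepsilon^*\varepsilon\in\W(0,0)$ is a scalar, equal to its value $\kappa\,n!\neq0$. So the object $a$ is a retract of $a+n$. When $n\mid a-b$, both $a$ and $b$ are thus retracts of $\max(a,b)$. Bijectivity on morphism spaces passes to retracts.
\end{proof}

Removing an open ball from $M$ changes neither $\pi_1(M)$ nor, by general position, $S(M,\emptyset)$. So we may assume that there is an oriented interval $N\subset\partial M$. Let $\iota:S(M,\emptyset)\to S(M,N)$ be the natural algebra homomorphism. The group $SL_n(\C)$ acts on $\tG=\tG_n(M,N)$ by conjugating every $Q_\gamma$. Under Proposition \ref{p.untwist}, the invariant subalgebra is $G_n(M)$.

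\begin{proposition}\label{p.empty}
The map $\ev\circ\iota$ is an isomorphism from $S(M,\emptyset)$ onto $G_n(M)$, and $G_n(M)$ is generated by traces.
\end{proposition}

\begin{proof}
Let $l$ be an unstated web in $(M,N)$. Let $\eta$ be the sequence of orientations of its ends, and $V_\eta$ the corresponding tensor product of copies of $V$ and $V^*$. Contracting as in Subsection \ref{ss.ev}, with nothing placed at the endpoints, gives $\langle l\rangle\in V_\eta\otimes\tG$. A choice of states $s$ gives a stated web $l_s$ and a tensor product $b_s\in V_\eta^*$ of $\phi_i$'s and $u_i$'s. By definition, $\ev(l_s)=b_s(\langle l\rangle)$.

For $b\in V_\eta^*$, the average $b^\natural=\int_{SU(n)}b\circ g\,dg$ is $SL_n(\C)$-invariant. By Lemma \ref{l.ball} there is a unique morphism $D_s:\eta\to\emptyset$ in $\W$ with $\langle D_s\rangle=b_s^\natural$. Push $l$ away from the wall, close it up with $D_s$, and set
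$$r(l_s)=D_s\circ l\in S(M,\emptyset).$$

This assignment respects isotopy and (R1)--(R4). Each of (R5)--(R8) has the form $\sum_ka_k(T_k\circ l)_{s_k}=0$, where the $a_k$ are scalars and the $T_k$ are diagrams next to the wall. In Subsection \ref{ss.check} we verified that $\sum_ka_k\,b_{s_k}\circ\langle T_k\rangle=0$. The maps $\langle T_k\rangle$ are equivariant, so averaging gives $\sum_ka_k\,b_{s_k}^\natural\circ\langle T_k\rangle=0$. By Lemma \ref{l.ball}, $\sum_ka_k\,D_{s_k}\circ T_k=0$ in $\W$. Thus $r:S(M,N)\to S(M,\emptyset)$ is a well-defined linear map. Clearly $r\circ\iota=\id$, so $\iota$ is injective and $r$ is surjective.

The vertex tensors are invariant, so conjugating every $Q_\gamma$ by $g$ turns $\langle l\rangle$ into $g\langle l\rangle$. Hence
$$\ev(\iota(r(l_s)))=b_s^\natural(\langle l\rangle)$$
is the $SU(n)$-average of $\ev(l_s)$. The elements $\ev(l_s)$ span $\tG$, so their averages span $G_n(M)$. Therefore the image of $\ev\circ\iota$ is $G_n(M)$.

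Finally, (R4) removes all the vertices of a web without endpoints. So knots generate $S(M,\emptyset)$, and they evaluate to traces.
\end{proof}

This proves Theorem \ref{t.str}(b).

\subsection{The map $\Phi$ and its kernel}

\begin{proof}[Proof of Theorem \ref{t.ker}]
The algebra structure is Corollary \ref{c.alg}. Suppose first that $\N\neq\emptyset$. By Proposition \ref{p.untwist}, $\chi_n(M,\N)$ is the set of algebra homomorphisms $\rho:\tG\to\C$, and $R_n(M,\N)$ is the image of $\tG$ in the functions on this set. So
$$\Phi(x)(\rho)=\rho(\ev(x))$$
defines a surjective algebra homomorphism. For $\N=\emptyset$ we use the same formula with $\ev\circ\iota$ in place of $\ev$. By Proposition \ref{p.empty}, its image is the algebra generated by the trace functions, which is $R_n(M,\emptyset)$.

In both cases $S(M,\N)$ is embedded in $\tG$, and $\Ker\Phi$ consists of its elements that are killed by every $\rho$. By the Nullstellensatz, these are exactly its nilpotent elements. We recall the argument, since $\pi_1(M)$ need not be finitely generated. If $f\in\tG$ is not nilpotent, then $\tG[f^{-1}]$ is a nonzero algebra of at most countable dimension. Its quotient by a maximal ideal is a field of at most countable dimension over $\C$, and hence is $\C$. This gives a $\rho$ with $\rho(f)\neq0$.

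For disconnected $M$, let $\Phi$ be the tensor product of the maps of the components. Its kernel is generated by their kernels, so it lies in $\sqrt0$. Equality holds because $R_n(M,\N)$ is an algebra of functions.
\end{proof}

\begin{rem}
Let $A$ be the matrix with entries $A_{i,j}=(-1)^{i+1}\delta_{\bar i,j}$. Then $c_iQ_{i,\bar j}=(AQ)_{\bar i,\bar j}$. So $\Phi$ agrees on arcs and knots with the map of \cite[Section 3.4]{W}, and the two maps coincide.
\end{rem}

\section{Generalized marked 3-manifolds}\label{s.gen}

Let $M$ be connected, and let $\N\neq\emptyset$ contain circles. Each circle $C\subset\N$ lifts to a loop $\tilde C\subset\tN$. Following \cite{W}, let $\Gamma_n(M,\N)$ be the quotient of $\Gamma_n(M)$ that represents those representations of $\pi_1(M)$ which send every such $C$ to $d^{h(\tilde C)}I$. Scalar matrices are central, so it does not matter how $C$ is joined to the base point.

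\begin{proof}[Proof of Theorem \ref{t.gen}]
Theorem \ref{t.main} already allows circles, so we only have to revisit Proposition \ref{p.untwist}. Suppose $x_t$ lies on a circle $\tilde C$. Since $Q_{\tilde C}=I$, we now have the extra condition $\rho(p_t^{-1}*\tilde C*p_t)=I$. Two ways of sliding an end of $\gamma$ to $x_t$ differ by a power of $\tilde C$, so these conditions are exactly what makes \eqref{e.gauge} well defined. They say that $d^h\rho$ sends $C$ to $d^{h(\tilde C)}I$. Hence
$$S(M,\N)\simeq\tG_n(M,\N)\simeq\Gamma_n(M,\N)\otimes O(SL_n)^{\otimes(\sharp\N-1)}.\qedhere$$
\end{proof}

\end{document}
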